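\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Lipschitz classification of \\
products of self-similar Cantor sets}
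\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite Cartesian products of dust-like self-similar sets
are studied up to bi-Lipschitz homeomorphism.
For arbitrary contraction ratios, we prove that such a product determines
the Moran hypersurfaces of its non-lattice factors,
together with the total dimension carried by each of them.
When every factor is lattice or coplanar,
a complete set of invariants is obtained.
This extends the classification theorems
of Xi--Xiong, Rao--Ruan--Wang and Rao--Zhang
from one factor to any number of factors.
It covers all products of dust-like self-similar sets with two branches,
and in particular the affine Smale horseshoes.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Two metric spaces are Lipschitz equivalent, written $X\simeq Y$,
if there is a bi-Lipschitz bijection between them.
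A self-similar set is dust-like
if its pieces of the first generation are pairwise disjoint.
The Lipschitz class of such a set depends only on its contraction ratios.
The problem of reading the class off the ratios goes back
to D. Cooper and T. Pignataro \cite{CP}
and to K. J. Falconer and D. T. Marsh \cite{FM}
(see \cite{RRWsurvey} for a survey).
Complete answers have been published for two large families.
The first consists of the lattice sets,
whose ratios are powers of a single number.
L.-F. Xi and Y. Xiong \cite{XX} classified them
by the dimension, the commensurability class of the ratios
and a subring of $\R$.
The second consists of the coplanar sets,
whose ratios lie on an affine hyperplane,
not through the origin, in the group that they generate.
These were classified by H. Rao and Y. Zhang \cite{RZ}.
The second family contains the sets with multiplicatively independent ratios,
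treated earlier by H. Rao, H.-J. Ruan and Y. Wang \cite{RRW},
who also settled the case of two branches.

Cartesian products of these sets are
among the simplest totally disconnected self-affine sets.
For example, the invariant set of an affine Smale horseshoe
is a product of two of them.
The theorems above do not apply to a product
whose factors contract at incommensurable rates,
and much less is known in the self-affine setting
(see \cite{RYZ} and \cite[Question 2.8]{BK}).
The closest result that we know is due to Y.-M. Yang and Y. Zhang \cite{YZ}.
It concerns totally disconnected Bedford--McMullen carpets
with uniform fibers on a common grid,
which are modeled on products of two homogeneous Cantor sets.
One difficulty is that a bi-Lipschitz map between products of Cantor sets
need not respect the coordinates.
Even the number of factors is not an invariant (Lemma \ref{merge}).

In this paper we show that the factors can nevertheless be recovered
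to a large extent.
Let a dust-like set have ratios $r_1,\dots,r_m$ and dimension $s$.
Its Moran hypersurface consists of the positive characters $\chi$
of the multiplicative group of positive reals
that satisfy $\sum_a\chi(r_a^s)=1$.
We prove that a product of arbitrary dust-like sets determines,
for every non-lattice Moran hypersurface,
the sum of the dimensions of the factors having that hypersurface.
It also determines a vector $\ell$ built from the lattice factors
(Theorem \ref{factors}).
The proof attaches to a product an analytic function
which is a Lipschitz invariant and is additive over the factors.
The main step is the linear independence of the summands
(Theorem \ref{independence}),
which we deduce from the Ax--Schanuel theorem \cite{Ax}.

The second half of the paper treats the classification problem
for products whose factors are lattice or coplanar, in any combination.
We show that the data above and one subring of $\R$
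form a complete invariant,
and that a bi-Lipschitz embedding between two such products
of equal dimension exists only when they are Lipschitz equivalent
(Theorem \ref{classify}).
For a single factor this gives back the theorems of \cite{XX} and \cite{RZ}
on dust-like sets.
All products of sets with two branches are classified
as a special case (Corollary \ref{twobranch}).
We also find that cancellation fails for lattice factors
(Remark \ref{cancel}).
The classification of a single set that is neither lattice nor coplanar
is not addressed here,
and for products with such factors we obtain necessary conditions only.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Product sets}

By a weight vector we mean $p=(p_1,\dots,p_m)$
with $m\geq2$, $p_a>0$ and $\sum_ap_a=1$.
For a word $w=a_1\dots a_k$ we put $p_w=p_{a_1}\cdots p_{a_k}$,
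and $[w]$ is the set of infinite sequences beginning with $w$.
For $s>0$, let $\Sigma(p,s)$ be the space $\{1,\dots,m\}^\N$
with the ultrametric
\[
\dist(x,y)=p_{x\wedge y}^{1/s}\qquad(x\neq y),
\]
where $x\wedge y$ is the longest common prefix.
A dust-like self-similar set with ratios $r_a$ and dimension $s$
is Lipschitz equivalent to $\Sigma(p,s)$ with $p_a=r_a^s$
(\cite[Section 1]{RRWsurvey}).
We write $p^{\otimes k}$ for the weight vector $(p_w)_{|w|=k}$.
Grouping letters gives $\Sigma(p^{\otimes k},s)\simeq\Sigma(p,s)$.

A \emph{product set} is a space
\[
X=\Sigma(p^{(1)},s_1)\times\dots\times\Sigma(p^{(n)},s_n)
\]
with the maximum metric.
Its dimension is $s=\sum_is_i$.
Let $\mu$ be the product of the Bernoulli measures given by the $p^{(i)}$.
A box is a subset of the form $B=[w_1]\times\dots\times[w_n]$,
and $S_B:X\to B$ is the map which prefixes the words $w_i$.

For an integer $k\geq0$, the closed balls of radius $e^{-k}$
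form a partition $\B_k(X)$ of $X$.
We call them balls of level $k$, and regard the level as part of the datum.
Such a ball $B$ is a box whose words satisfy
\begin{equation}\label{ball}
\kappa e^{-k}<(p^{(i)}_{w_i})^{1/s_i}\leq e^{-k},
\end{equation}
where $\kappa$ is the least of the ratios $(p^{(i)}_a)^{1/s_i}$.
Hence $S_B$ multiplies each distance
by a number between $\kappa e^{-k}$ and $e^{-k}$.
Moreover, for a fixed $c\geq0$,
only finitely many boxes occur as $S_B^{-1}(B')$
with $k\geq0$, $B\in\B_k(X)$ and $B\supset B'\in\B_{k+c}(X)$.

Factors with the same weights can be merged.

\begin{lemma}\label{merge}
For any weight vector $p$ and any $s,s'>0$, one has
\[
\Sigma(p,s)\times\Sigma(p,s')\simeq\Sigma(p,s+s').
\]
\end{lemma}
\begin{proof}
We read a pair of sequences one letter at a time.
Suppose that prefixes $u$ and $v$ have been read,
and put $\alpha=p_u^{1/s}$ and $\alpha'=p_v^{1/s'}$.
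The next letter is taken from the first sequence if $\alpha\geq\alpha'$,
and from the second otherwise.
Then $\kappa\leq\alpha/\alpha'\leq\kappa^{-1}$ at every stage,
so every letter of both sequences is eventually read.
Writing down the letters in the order of reading gives a bijection
onto $\Sigma(p,s+s')$.
Its inverse distributes letters by the same rule.

Suppose that the images of two points have longest common prefix $w$,
and let $u,v$ be the prefixes read at that stage.
The two points lie in $[u]\times[v]$ and differ in the next letter read.
Their distance is therefore $\max(\alpha,\alpha')$.
The distance of the images is
$p_w^{1/(s+s')}=(\alpha^s\alpha'^{s'})^{1/(s+s')}$,
which lies between $\alpha$ and $\alpha'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Moran functions}

Let $\Gamma_p$ be the subgroup of $\R_{>0}$ generated by the entries of $p$.
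We say that $p$ is \emph{lattice} if $\Gamma_p$ has rank one,
and \emph{coplanar} if there is a homomorphism $\eta_p:\Gamma_p\to\Z$
with $\eta_p(p_a)=1$ for all $a$.
The same words are used for $\Sigma(p,s)$.

Fix a finitely generated group $\Gamma\subset\R_{>0}$
containing all the weights under consideration,
and let $V=\Hom(\Gamma,\R)$.
We regard $\Gamma$ as a lattice in the dual space $\Gamma\otimes\R$ of $V$.
Note that $\log$ is an element of $V$.
The \emph{Moran function} $b_p:V\to\R$ is defined by
\[
\sum_ae^{\xi(p_a)}p_a^{\,b_p(\xi)}=1.
\]
It is real analytic, $b_p(\xi)$ depends only on $\xi|\Gamma_p$, and
\begin{equation}\label{shift}
b_p(0)=1,\qquad b_p(\xi+c\log)=b_p(\xi)-c\quad(c\in\R).
\end{equation}
For $\lambda\in\Gamma_p$, define a positive analytic function on $V$ by
\[
\phi_{p,\lambda}(\xi)=e^{\xi(\lambda)}\lambda^{b_p(\xi)},
\]
and write $p_a(\xi)=\phi_{p,p_a}(\xi)$.
Thus $(p_a(\xi))_a$ is a probability vector, equal to $p$ when $\xi=0$.

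We say that $p$ and $q$ are \emph{Moran equivalent} if $b_p=b_q$.
By \eqref{shift}, this means that
the equations $\sum_a\chi(p_a)=1$ and $\sum_a\chi(q_a)=1$
have the same solutions $\chi\in\Hom(\Gamma,\R_{>0})$.
The notion does not depend on $\Gamma$,
because real-valued homomorphisms extend to larger groups.
The vectors $p$ and $p^{\otimes k}$ are always Moran equivalent.

Suppose that $p$ is lattice.
Let $\gamma<1$ generate $\Gamma_p$ and write $p_a=\gamma^{k_a}$,
so that the $k_a$ are positive integers with greatest common divisor one.
Since $\gamma$ is the only positive root of $\sum_at^{k_a}=1$, we have
\begin{equation}\label{latticeb}
b_p(\xi)=1+\frac{\xi(\gamma)}{\lvert\log\gamma\rvert},\qquad p_a(\xi)=p_a.
\end{equation}
The same equation shows that $\gamma^{-1}$ is an algebraic integer.
So is each $p_a^{-1}$, which therefore belongs to $\Z[p_a]$.
It follows that $\Z[p_1,\dots,p_m]=\Z[\gamma,\gamma^{-1}]$.

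For any weight vector $p$, let $g(p)$ be the greatest common divisor
of the multiplicities with which the distinct values occur in $p$.
It is the content of the element $\sum_a[p_a]$ of the group ring $\Z[\Gamma]$.
Hence $g(p^{\otimes k})=g(p)^k$ by Gauss's lemma.

\begin{definition}
Let $X=\prod_i\Sigma(p^{(i)},s_i)$ be a product set.
\begin{enumerate}
\item For a Moran equivalence class $\m$ of non-lattice weight vectors,
$s_X(\m)$ is the sum of the $s_i$ over all $i$ with $p^{(i)}\in\m$.
\item We put
\[
\ell(X)=\sum_i\gamma_i\otimes\frac{s_i}{\lvert\log\gamma_i\rvert}
\ \in\ \Gamma\otimes\R\subset\R_{>0}\otimes_\Z\R,
\]
where the sum runs over the lattice factors
and $\gamma_i<1$ generates $\Gamma_{p^{(i)}}$.
\item $R(X)$ is the unital subring of $\R$ generated by
the weights of the lattice factors
and the numbers $1/g(p^{(i)})$ for the non-lattice factors.
\end{enumerate}
\end{definition}

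The total dimension of the lattice factors is $-\langle\log,\ell(X)\rangle$.
In particular, $\ell(X)=0$ exactly when $X$ has no lattice factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Lipschitz invariants}

In this section we attach to a product set
a function on $V$ and a ring of functions on $V$,
and prove that both are Lipschitz invariants.

For $X=\prod_i\Sigma(p^{(i)},s_i)$, put
\[
\beta_X=\sum_is_ib_{p^{(i)}},
\]
and let $A_X$ be the ring of analytic functions on $V$
generated by the functions $\xi\mapsto p^{(i)}_a(\xi)$.
Let $\mu_\xi$ be the product of the Bernoulli measures
with probabilities $p^{(i)}_a(\xi)$.
Then $\mu_0=\mu$, and $\mu_\xi(S_B(E))=\mu_\xi(B)\mu_\xi(E)$ for every box $B$.
For a clopen set $E$, the function $\mu_\bullet(E):\xi\mapsto\mu_\xi(E)$
belongs to $A_X$.
The measure of a box lies in $\Gamma$, and \eqref{ball} gives
\begin{equation}\label{size}
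\mu_\xi(B)\asymp\exp\bigl(\xi(\mu(B))-k\beta_X(\xi)\bigr),\qquad B\in\B_k(X).
\end{equation}
Here $\asymp$ means equality up to positive factors
bounded away from $0$ and $\infty$ independently of $k$ and $B$.
For a second product set $Y$, the corresponding measures are denoted
by $\nu_\xi$ and $\nu$.

The following proof uses the measure linearity argument
of Cooper and Pignataro \cite{CP},
in the form given by Xi and Ruan (see \cite[Section 2]{RRWsurvey}).
We apply it twice, the second time to a generic $\mu_\xi$.
For one factor, $\beta_X$ is closely related
to the directional growth function of \cite{RZ},
and $A_X$ refines the field and ring invariants of \cite{FM,XX}.

\begin{proposition}\label{invariants}
Let $X$ and $Y$ be product sets.
If a non-empty clopen subset of $X$ is Lipschitz equivalent
to a clopen subset of $Y$, then $\beta_X=\beta_Y$ and $A_X=A_Y$.
\end{proposition}
\begin{proof}
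Let $f:X_0\to Y_0$ be a bi-Lipschitz bijection between the clopen subsets.
Take $c\in\N$ such that $f$ and $f^{-1}$ are $e^c$-Lipschitz,
and $k_0\geq c$ such that $X_0$ and $Y_0$ are unions of balls of level $k_0$.
We consider only balls $B\subset X_0$ of level $k\geq k_0$.
The set $f(B)$ is a union of balls of level $k+c$,
and is contained in a unique $B^*\in\B_{k-c}(Y)$.
Hence the sets $S_{B^*}^{-1}(f(B))$ range over
a finite family of non-empty clopen sets.
So do the sets $S_{B^*}^{-1}(f(B'))$,
where $B'\subset B$ is a ball of level $k+1$.
Put
\[
D_\xi(B)=\frac{\nu_\xi(f(B))}{\mu_\xi(B)}.
\]
For each $\xi$, the quotients $D_\xi(B')/D_\xi(B)$ take finitely many values.
Also, $D_\xi(B)$ is the $\mu_\xi$-weighted average of $D_\xi$
over the sub-balls of $B$ of any given level.
We record two consequences for a ball $B_0$.

(a) If $\xi(\nu(B^*)/\mu(B))$ is bounded over the sub-balls $B$ of $B_0$,
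then $\beta_X(\xi)=\beta_Y(\xi)$, and $D_\xi$ is bounded on these sub-balls.
Indeed, $\nu_\xi(f(B))\asymp\nu_\xi(B^*)$, so \eqref{size} gives
\[
D_\xi(B)\asymp e^{k(\beta_X(\xi)-\beta_Y(\xi))}.
\]
The average of the left side over level $k$ is $D_\xi(B_0)$ for all large $k$,
and both assertions follow.

(b) If $D_\xi$ is bounded on the sub-balls of $B_0$,
then it is constant on the sub-balls of some ball $B_1\subset B_0$.
To see this, choose $\delta>0$ such that
no quotient $D_\xi(B')/D_\xi(B)$ lies in $(1,1+\delta]$.
Choose $B_1$ such that $(1+\delta)D_\xi(B_1)$ exceeds the supremum
of $D_\xi$ over the sub-balls of $B_0$.
The quotients for $B=B_1$ are then at most $1$.
Their average is $1$, so they all equal $1$,
and the argument can be repeated at every deeper level.

The hypothesis of (a) is trivial for $\xi=0$.
By (b), there is a ball $B_1$ on whose sub-balls $D_0$ is constant.
For these sub-balls,
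\[
\frac{\nu(B^*)}{\mu(B)}=\frac{D_0(B_1)}{\nu(S_{B^*}^{-1}(f(B)))}
\]
takes finitely many values.
Thus (a) applies to $B_1$ for every $\xi$, and $\beta_X=\beta_Y$.

The ring generated by $A_X$ and $A_Y$ is countable
and consists of analytic functions.
Hence there is $\xi_0\in V$ at which no non-zero element of it vanishes.
By (a) and (b), $D_{\xi_0}$ is constant
on the sub-balls of some ball $B_2\subset B_1$.
For every clopen set $E\subset B_2$, the identity
\[
\nu_\bullet(f(E))\,\mu_\bullet(B_2)=\mu_\bullet(E)\,\nu_\bullet(f(B_2))
\]
holds at $\xi_0$, and therefore on all of $V$.
The additive group generated by the functions $\mu_\bullet(E)$
is $\mu_\bullet(B_2)A_X$.
So the additive group $J$ generated by the functions $\nu_\bullet(f(E))$
is $\nu_\bullet(f(B_2))A_X$.
On the other hand, $f(B_2)$ is a finite disjoint union of boxes $C_j$,
and $J=\sum_j\nu_\bullet(C_j)A_Y$.
It follows that $\nu_\bullet(f(B_2))A_Y\subset J$, whence $A_Y\subset A_X$.
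The reverse inclusion is obtained from $f^{-1}$.
\end{proof}

Embeddings are reduced to this situation by blowing up at a density point,
as is done for one factor in \cite{DWXX,LM}.

\begin{lemma}\label{blowup}
Let $X$ and $Y$ be product sets of the same dimension.
If $X$ admits a bi-Lipschitz embedding into $Y$,
then the hypothesis of Proposition \ref{invariants} holds.
\end{lemma}
\begin{proof}
Let $f$ be the embedding, let $s$ be the dimension,
and choose $c$ as in the last proof.
The preimage of a ball of level $k\geq c$
lies in a ball of level $k-c$, whose measure is at most $e^{-s(k-c)}$.
So $f(X)$ meets at least $e^{s(k-c)}$ balls of level $k$,
each of measure $\asymp e^{-sk}$.
Since $f(X)$ is compact, $\nu(f(X))>0$.

Let $f(x)$ be a density point of $f(X)$ for the partitions $\B_k(Y)$.
Let $B_k\ni x$ and $C_k\ni f(x)$ be the balls of level $k$.
Then $f(B_k)\subset C_{k-c}$ and $f^{-1}(C_{k+c})\subset B_k$.
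The maps
\[
f_k=S_{C_{k-c}}^{-1}\circ f\circ S_{B_k}:X\to Y
\]
are uniformly bi-Lipschitz.
Along a subsequence, they converge uniformly to a bi-Lipschitz embedding $h$,
and $S_{C_{k-c}}^{-1}(C_{k+c})$ is a fixed box $U$.
By the choice of $x$, we have $\nu(U\setminus f_k(X))\to0$.
Hence every ball in $U$ meets $f_k(X)$ for large $k$, and $U\subset h(X)$.
The restriction of $h$ to $h^{-1}(U)$ is the required equivalence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovering the factors}

In this section we show that $\beta_X$ determines $s_X$ and $\ell(X)$.
All transcendence degrees are taken over $\C$.
We work in the fraction field of the ring of
complex-valued real analytic functions on $V$.
Applied to this field and its partial derivatives,
the theorem of J. Ax reads as follows.

\begin{theorem}[{\cite[Theorem 3]{Ax}}]\label{Ax}
Let $y_1,\dots,y_N$ be analytic functions on $V$
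which are linearly independent over $\Q$ modulo constants.
Then
\[
\trdeg\C(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})
\geq N+\rank\left(\frac{\partial y_i}{\partial\xi_j}\right).
\]
\end{theorem}

Let $p^{(1)},\dots,p^{(n)}$ be non-lattice weight vectors.
Abbreviate $\Gamma_{p^{(i)}}$, $b_{p^{(i)}}$ and $\phi_{p^{(i)},\lambda}$
to $\Gamma_i$, $b_i$ and $\phi_{i,\lambda}$,
and let $d_i\geq2$ be the rank of $\Gamma_i$.
Let $F_i$ be the field generated over $\C$
by the functions $\phi_{i,\lambda}$, $\lambda\in\Gamma_i$,
and let $F=F_1F_2\cdots F_n$ be the compositum.

\begin{theorem}\label{independence}
Suppose that no two of the $p^{(i)}$ are Moran equivalent.
\begin{enumerate}
\item The functions $b_1,\dots,b_n$ are linearly independent over $\R$
modulo affine functions.
\item $\trdeg F=\sum_i(d_i-1)$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas.
Consider the algebraic torus $T_i=\Hom(\Gamma_i,\C^\times)$
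and the map $\phi_i:V\to T_i$ given by
$\phi_i(\xi)(\lambda)=\phi_{i,\lambda}(\xi)$.
Its image is the set of positive characters
with $\sum_a\chi(p^{(i)}_a)=1$,
a real analytic hypersurface in $\Hom(\Gamma_i,\R_{>0})$.
Let $H_i$ be the Zariski closure of this image.
It is irreducible because $\phi_i$ is analytic and $V$ is connected.
Its dimension is $d_i-1$, and its function field is $F_i$.

\begin{lemma}\label{torus}
The hypersurface $H_i$ is not invariant under any subtorus
of positive dimension.
If $\pi:T_i\to T$ is a surjective homomorphism of tori with infinite kernel,
then $\pi(H_i)$ is Zariski dense in $T$.
\end{lemma}
\begin{proof}
Suppose that $H_i$ is invariant under the one-parameter subgroup
given by a non-zero $\eta\in\Hom(\Gamma_i,\Z)$.
Translating the point $\phi_i(0)$, we get
\[
\sum_ap^{(i)}_at^{\eta(p^{(i)}_a)}=1\quad\text{for all }t\neq0.
\]
This is impossible,
since the coefficients are positive and some exponent is non-zero.

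If $\pi(H_i)$ is not dense, the preimage of its closure
is a proper closed subset of $T_i$,
and so has $H_i$ as an irreducible component.
The identity component of $\Ker\pi$ preserves this subset,
and hence each of its components.
This contradicts the first assertion.
\end{proof}

Put
\[
N=\Bigl\{(\lambda_i)_i\in\prod_i\Gamma_i\Bigm|
\prod_i\phi_{i,\lambda_i}\text{ is constant}\Bigr\},\qquad\rho=\rank N.
\]
Taking logarithms, we see that $(\lambda_i)_i$ lies in $N$ if and only if
\begin{equation}\label{relation}
\xi(\lambda_1\cdots\lambda_n)+\sum_i(\log\lambda_i)\,b_i(\xi)
\quad\text{is constant in }\xi.
\end{equation}

\begin{lemma}\label{estimate}
One has $\trdeg F\geq\sum_i(d_i-1)-\rho$.
The inequality is strict
if $b_1,\dots,b_n$ are linearly dependent modulo affine functions.
\end{lemma}
\begin{proof}
For $w\in\Gamma_i\otimes\R$, put
\[
y_{i,w}(\xi)=\langle\xi,w\rangle+\langle\log,w\rangle\,b_i(\xi).
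\]
For $\lambda\in\Gamma_i$ we have $y_{i,\lambda}=\log\phi_{i,\lambda}$.
Modulo constants, the functions $y_{i,\lambda}$
span a $\Q$-vector space of dimension $\sum_id_i-\rho$.
Let $F'$ be the field that they generate over $\C$.

Let $W_i=\{w\in\Gamma_i\otimes\R\mid\langle\log,w\rangle=0\}$,
and let $W=\sum_iW_i$, viewed as a space of linear functions on $V$.
Choose $u_i\in\Gamma_i\otimes\R$ with $\langle\log,u_i\rangle=1$,
and put $h_i=y_{i,u_i}$.
The real span of the $y_{i,\lambda}$ is $W+\R h_1+\dots+\R h_n$.
Hence their Jacobian matrix has rank at least $\dim W$,
and Theorem \ref{Ax} gives
\[
\trdeg F'+\trdeg F\geq\sum_id_i-\rho+\dim W.
\]
Since $\trdeg F'\leq\dim W+n$, the first assertion follows.

If $\eta\in V$ annihilates $W$,
then its restriction to each $\Gamma_i$ is a multiple of $\log$.
By \eqref{shift}, this implies $h_i(\xi+\eta)=h_i(\xi)$.
Now suppose that a non-trivial combination $\sum_ic_ib_i$ is affine.
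Then $\sum_ic_ih_i$ is affine and invariant under the annihilator of $W$,
so it belongs to $W+\R$.
In this case $\trdeg F'\leq\dim W+n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}]
(1)
Suppose otherwise, and pass to a minimal dependent subfamily.
Then some combination $\sum_ic_ib_i$ with all $c_i\neq0$ is affine,
and $(c_i)_i$ is unique up to a scalar.
By \eqref{relation}, there is an injective homomorphism $t:N\to\R$ such that
\[
\log\lambda_i=t(\omega)c_i\quad\text{for all }\omega=(\lambda_i)_i\in N.
\]
In particular, the projections $N\to\Gamma_i$ are injective.
So $\rho\leq d_i$, and the dual maps
$\pi_i:T_i\to T=\Hom(N,\C^\times)$ are surjective.
Lemma \ref{estimate} gives
\begin{equation}\label{excess}
\trdeg F\geq\sum_i(d_i-1)-\rho+1.
\end{equation}
As $\trdeg F\leq\sum_i(d_i-1)$, we have $\rho\geq1$.
Let $E_i\subset F_i$ be the subfield generated over $\C$
by the functions $\phi_{i,\lambda_i}$ with $(\lambda_j)_j\in N$.
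By the definition of $N$,
it is contained in the compositum of the $F_j$ with $j\neq i$.

We claim that $d_i=\rho$ for all $i$.
If $d_i>\rho$, then $\trdeg E_i=\rho$ by Lemma \ref{torus}, and so
\[
\trdeg F\leq\sum_{j\neq i}(d_j-1)+(d_i-1-\rho).
\]
This contradicts \eqref{excess}, and the claim is proved.
Thus $\rho\geq2$, each $\pi_i$ is an isogeny,
and $F_i$ is algebraic over $E_i$.
The case $n=1$ is now excluded,
since then $E_1=\C$ while $\trdeg F_1=\rho-1>0$.

Suppose that $n\geq3$.
The field $F$ is algebraic over $F_1\cdots F_{n-1}$,
and \eqref{excess} says that $\trdeg F\geq(n-1)(\rho-1)$.
Hence the image of $(\phi_1,\dots,\phi_{n-1})$ is Zariski dense
in $H_1\times\dots\times H_{n-1}$.
The product $\prod_i\pi_i(\phi_i(\xi))$ is a constant $z_0\in T$.
Therefore
\[
\pi_1(H_1)\,\pi_2(H_2)\cdots\pi_{n-1}(H_{n-1})\subset z_0\,\pi_n(H_n)^{-1}.
\]
Each $\pi_i(H_i)$ is an irreducible hypersurface in $T$.
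Fixing points of $H_3,\dots,H_{n-1}$, we find that
the translates of $\pi_1(H_1)$ by the elements of $\pi_2(H_2)$ all coincide.
Since $\pi_2(H_2)$ is infinite, $\pi_1(H_1)$ has infinite stabilizer.
Then $\pi_1^{-1}(\pi_1(H_1))$ is invariant under a subtorus
of positive dimension, and so is its component $H_1$.
This contradicts Lemma \ref{torus}.

Finally, suppose that $n=2$.
Let $u\in\Gamma\otimes\R$ be the linear part of $c_1b_1+c_2b_2$.
For $\omega=(\lambda_1,\lambda_2)\in N$, \eqref{relation} shows that
$\lambda_1\lambda_2$ equals $-t(\omega)u$ in $\Gamma\otimes\R$.
If $u\neq0$, this embeds $N$ into $\Gamma\cap\R u$,
which has rank at most one.
Since $\rho\geq2$, we must have $u=0$.
Then $\lambda_2=\lambda_1^{-1}$, so $c_2=-c_1$, and $b_1-b_2$ is constant.
Evaluating at $0$ gives $b_1=b_2$, contrary to the hypothesis.

(2)
By (1) and \eqref{relation}, the group $N$ is trivial.
Lemma \ref{estimate} gives the lower bound, and the upper bound is clear.
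\end{proof}

\begin{theorem}\label{factors}
Let $X$ and $Y$ be arbitrary product sets of the same dimension.
If $X$ admits a bi-Lipschitz embedding into $Y$,
in particular if $X\simeq Y$, then
\[
s_X(\m)=s_Y(\m)\quad\text{for every non-lattice class }\m,
\qquad\ell(X)=\ell(Y).
\]
\end{theorem}
\begin{proof}
Write $b_\m$ for the Moran function of the class $\m$.
By \eqref{latticeb},
\[
\beta_X(\xi)=\sum_\m s_X(\m)\,b_\m(\xi)+\langle\xi-\log,\ell(X)\rangle,
\]
and likewise for $Y$.
Lemma \ref{blowup} and Proposition \ref{invariants} give $\beta_X=\beta_Y$.
Theorem \ref{independence} (1) yields $s_X=s_Y$.
Comparing the linear parts of the remaining terms, we get $\ell(X)=\ell(Y)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products of lattice sets}

In this section we construct bi-Lipschitz maps
between products of lattice sets.
We first treat factors whose scales are commensurable.
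The general case is then reduced to this one by Lemma \ref{merge}.

Let $X=\prod_i\Sigma(p^{(i)},s_i)$ have only lattice factors,
and put $\theta_i=\gamma_i^{1/s_i}$.
We say that $X$ is \emph{periodic with ratio $\theta$}
if there are positive integers $n_i$ with $\theta_i^{n_i}=\theta$ for all $i$.
In this case, a closed ball of radius $\theta^k$ is called a $k$-cell.

The cells are described by a primitive matrix.
Consider first one factor, with weights $\gamma^{k_a}$.
A closed ball of radius $\theta_i^j$ is a cylinder of measure $\gamma^{j+u}$,
where $0\leq u<\max_ak_a$.
We call $u$ its type.
When $j$ increases by one, a ball of type $u>0$ becomes a ball of type $u-1$,
and a ball of type $0$ splits into balls of the types $k_a-1$.
The matrix $M_i$ of this substitution is irreducible,
and its graph has cycles of lengths $k_a$.
Hence it is primitive.
The vector $(\gamma^u)_u$ is a right eigenvector
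with eigenvalue $\gamma^{-1}$.

The type of a cell of $X$ is the tuple of the types of its factors.
Let $I$ be the set of types.
The subdivision of $k$-cells into $(k+1)$-cells is given by
the primitive matrix $M=\bigotimes_iM_i^{n_i}$.
With $s=\dim X$, put
\[
\Lambda=\theta^{-s}=\prod_i\gamma_i^{-n_i},\qquad
v_u=\prod_i\gamma_i^{u_i}\in R(X)\quad(u\in I).
\]
Then $Mv=\Lambda v$, and a $k$-cell of type $u$ has measure $\Lambda^{-k}v_u$.
The measures of the clopen sets generate $R(X)$ as an additive group.
Consequently,
\begin{equation}\label{module}
R(X)\subset\bigcup_{k\geq0}\Lambda^{-k}\{zv\mid z\in\Z^I\},
\end{equation}
where $z$ is a row vector and the union is increasing.

The next proposition is a form of the ideal class classification
of Xi and Xiong \cite{XX},
which has a counterpart in symbolic dynamics
due to M. Boyle, B. Marcus and P. Trow \cite{BMT}.
We give a direct proof of the version that we need.

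\begin{proposition}\label{periodic}
Let $X$ and $Y$ be periodic with the same ratio $\theta$.
If $\dim X=\dim Y$ and $R(X)=R(Y)$, then $X\simeq Y$.
\end{proposition}

\begin{lemma}\label{cut}
Under these hypotheses, the following holds
for every sufficiently large integer $c$.
Let $0\leq k\leq l$, let $U$ be a $k$-cell of $Y$,
and let $B_1,\dots,B_n$ be $l$-cells of $X$ with $\sum_j\mu(B_j)=\nu(U)$.
Then $U$ has a partition into unions $U_j$ of $(l+c)$-cells
such that $\nu(U_j)=\mu(B_j)$.
\end{lemma}
\begin{proof}
Let $J$, $L$ and $w$ be the objects for $Y$
that correspond to $I$, $M$ and $v$.
By the Perron--Frobenius theorem,
$\Lambda^{-h}L^h\to w\pi$ as $h\to\infty$,
where $\pi$ is a positive row vector.
Below, $o(1)$ denotes a vector tending to zero as $c\to\infty$,
uniformly in $k$, $l$, $U$ and the $B_j$.

Since $v_u\in R(Y)$, \eqref{module} provides $c_0$
and vectors $z^0_u\in\Z^J$ with $z^0_uw=\Lambda^{c_0}v_u$ for all $u\in I$.
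For $c\geq c_0$, put $z_u=z^0_uL^{c-c_0}$.
Then
\[
z_uw=\Lambda^cv_u,\qquad z_u=\Lambda^c(v_u\pi+o(1)).
\]
Let $u(j)$ be the type of $B_j$ and let $t$ be the type of $U$.
The assumption on measures reads $\sum_jv_{u(j)}=\Lambda^{l-k}w_t$.
In particular, $\Lambda^{l-k}$ is at most a constant times $n$.
Let $y\in\Z^J$ count the $(l+c)$-cells in $U$ by type.
It is the $t$-th row of $L^{l-k+c}$, so
\[
yw=\Lambda^{l-k+c}w_t,\qquad y=\Lambda^{l-k+c}(w_t\pi+o(1)).
\]
It follows that $\delta=y-\sum_jz_{u(j)}$ belongs to the group
$K=\{z\in\Z^J\mid zw=0\}$, and that $\delta=n\Lambda^co(1)$.

Fix a basis of $K$, and divide each coordinate of $\delta$
into $n$ integers differing by at most one.
This gives $\delta=\sum_j\delta_j$ with $\delta_j\in K$ and
$\lVert\delta_j\rVert\leq C(\lVert\delta\rVert/n+1)$,
where $C$ depends only on the basis.
As $\Lambda>1$, we get
\[
z_{u(j)}+\delta_j=\Lambda^c(v_{u(j)}\pi+o(1)).
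\]
For large $c$, these integer vectors have positive entries,
and their sum is $y$.
So we can distribute the $(l+c)$-cells of $U$ among sets $U_j$
with these numbers of cells of each type.
Then $\nu(U_j)=\Lambda^{-l-c}z_{u(j)}w=\mu(B_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{periodic}]
Fix $c\geq1$ for which Lemma \ref{cut} holds,
and also holds with $X$ and $Y$ exchanged.
We construct successively finer partitions
$\mathcal{P}_k$ of $X$ and $\mathcal{Q}_k$ of $Y$,
and measure preserving bijections $\mathcal{P}_k\to\mathcal{Q}_k$
compatible with inclusion.
For even $k$, the members of $\mathcal{P}_k$ will be the $kc$-cells,
and those of $\mathcal{Q}_k$ will be unions of $(k+1)c$-cells.
For odd $k$, the roles of $X$ and $Y$ are exchanged.

Start with $\mathcal{P}_0=\{X\}$ and $\mathcal{Q}_0=\{Y\}$.
Suppose that $k$ is even,
and let $\mathcal{Q}_{k+1}$ be the partition into $(k+1)c$-cells.
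The partner of a cell $B\in\mathcal{P}_k$
is a union of members of $\mathcal{Q}_{k+1}$.
By Lemma \ref{cut}, we can cut $B$ into unions of $(k+2)c$-cells
with the same measures as these members.
This defines $\mathcal{P}_{k+1}$ and the bijection.
The step for odd $k$ is symmetric.

The diameters of the members tend to zero,
so the bijections induce a homeomorphism $f:X\to Y$.
Let $x\neq x'$, and let $k$ be the largest index
for which they lie in one member of $\mathcal{P}_k$.
Then $k$ is also the largest such index for $f(x),f(x')$ and $\mathcal{Q}_k$.
Both $\dist(x,x')$ and $\dist(f(x),f(x'))$
lie between $\theta^{(k+2)c}$ and $\theta^{(k-1)c}$.
Hence $f$ is bi-Lipschitz.
\end{proof}

\begin{theorem}\label{lattice}
Let $X$ and $Y$ be product sets with only lattice factors.
If $\ell(X)=\ell(Y)$ and $R(X)=R(Y)$, then $X\simeq Y$.
\end{theorem}
\begin{proof}
Write
\[
X=\prod_i\Sigma(p^{(i)},x_i\lvert\log\gamma_i\rvert),\qquad
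Y=\prod_j\Sigma(q^{(j)},y_j\lvert\log\gamma'_j\rvert),
\]
where $\gamma_i$ and $\gamma'_j$ are the generators less than one
of the respective groups.
The equality $\ell(X)=\ell(Y)$ says that
\[
\sum_i\gamma_i\otimes x_i=\sum_j\gamma'_j\otimes y_j.
\]
This is a homogeneous linear system for $(x,y)$ with integer coefficients.
Within its solution space, the positive solution $(x,y)$
lies in the interior of a simplex
whose vertices are positive rational solutions.
Hence there is a finite sum
\[
(x,y)=\sum_k\ep_k(n^k,m^k),
\]
in which $\ep_k>0$ and each $(n^k,m^k)$ is a solution in positive integers.
Put
\[
X_k=\prod_i\Sigma(p^{(i)},\ep_kn^k_i\lvert\log\gamma_i\rvert),\qquad
Y_k=\prod_j\Sigma(q^{(j)},\ep_km^k_j\lvert\log\gamma'_j\rvert).
\]
By Lemma \ref{merge}, $X\simeq\prod_kX_k$ and $Y\simeq\prod_kY_k$.
Both $X_k$ and $Y_k$ are periodic with ratio $e^{-1/\ep_k}$.
They have the same dimension, because $\ell(X_k)=\ell(Y_k)$.
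Also, $R(X_k)=R(X)=R(Y)=R(Y_k)$.
Proposition \ref{periodic} gives $X_k\simeq Y_k$ for every $k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Coplanar factors}

In this subsection we collect three facts about non-lattice factors.
The first is the analogue for Moran functions of the rigidity theorem
of A.-H. Fan, H. Rao and Y. Zhang \cite{FRZ} for directional growth functions.

\begin{lemma}\label{coplanar}
Let $p$ and $q$ be Moran equivalent coplanar weight vectors.
Then there are $k,l\geq1$ such that
$p^{\otimes k}$ and $q^{\otimes l}$ agree up to order.
\end{lemma}
\begin{proof}
We may take $\Gamma=\Gamma_p\Gamma_q$.
The convex set $\{b_p\leq0\}=\{\xi\mid\sum_ae^{\xi(p_a)}\leq1\}$
has recession cone $\{\xi\mid\xi(p_a)\leq0\text{ for all }a\}$.
Hence the $p_a$ and the $q_a$ generate the same cone in $\Gamma\otimes\R$.
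So $\Gamma_p$ and $\Gamma_q$ have finite index in $\Gamma$,
and $\eta_p$ and $\eta_q$ extend uniquely to elements of $V$.

Regard $P=\sum_a[p_a]$ and $Q=\sum_a[q_a]$
as regular functions on $T=\Hom(\Gamma,\C^\times)$.
The equations $P=1$ and $Q=1$ have the same positive solutions.
As in Section 4, the Zariski closure of these solutions
is an irreducible hypersurface, say $\{G=0\}$ with $G$ irreducible.
Since $\Gamma_p=\Ker\eta_p\times\langle p_1\rangle$
and $1-P$ is linear in $[p_1]$ with constant term $1$,
the element $1-P$ is irreducible in $\C[\Gamma_p]$.
Therefore the finite kernel of $T\to\Hom(\Gamma_p,\C^\times)$
permutes the components of $\{P=1\}$ transitively.
Up to a unit, $1-P$ is thus a product of translates of $G$,
and so is $1-Q$.

Translation on $T$ does not change Newton polytopes,
and Newton polytopes add under multiplication.
Hence those of $1-P$ and $1-Q$ satisfy $\Delta_Q=t\Delta_P+\tau$
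for a rational number $t>0$ and a vector $\tau$.
On both polytopes, $\log$ attains its maximum only at the origin.
So $\tau=0$.
The non-zero vertices of $\Delta_Q$ span $\Gamma\otimes\R$,
and on them $\eta_p=t$ and $\eta_q=1$.
It follows that $\eta_p(q_a)=t$ for all $a$.

For a positive character $\chi$,
the character $\chi\cdot P(\chi)^{-\eta_p}$ solves $P=1$, and hence $Q=1$.
This means that $Q(\chi)=P(\chi)^t$.
Writing $t=k/l$, we obtain $P^k=Q^l$ in $\Z[\Gamma]$.
\end{proof}

\begin{lemma}\label{constants}
Let $X$ be a product set whose non-lattice factors are coplanar
and pairwise Moran inequivalent.
Then the constant functions in $A_X$ are exactly the elements of $R(X)$.
\end{lemma}
\begin{proof}
Let $R_0$ be the unital ring generated by the weights of the lattice factors.
By \eqref{latticeb}, $A_X$ is generated over $R_0$
by the functions $p^{(i)}_a(\xi)$ of the non-lattice factors.
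For these factors we use the notation of Section 4,
and put $g=\prod_ig(p^{(i)})$, so that $R(X)=R_0[1/g]$.
Equal weights give equal functions, and $\sum_ap^{(i)}_a(\xi)=1$.
Dividing by $g(p^{(i)})$, we see that $1/g(p^{(i)})\in A_X$.
Thus $R(X)\subset A_X$.

For each $i$, choose a basis of the group $\Ker\eta_{p^{(i)}}$,
which has rank $d_i-1$.
Call the corresponding functions $\phi_{i,\lambda}$ the variables.
The ratio $x_{i,a}=p^{(i)}_a(\xi)/p^{(i)}_1(\xi)$
is a Laurent monomial in them, and
\[
p^{(i)}_a(\xi)=x_{i,a}/P_i,\qquad P_i=\sum_ax_{i,a}.
\]
So the $\sum_i(d_i-1)$ variables generate $F$.
By Theorem \ref{independence} (2), they are algebraically independent over $\C$.

Every element of $A_X$ has the form $G/(\prod_iP_i)^h$,
where $G$ is a Laurent polynomial over $R_0$ in the variables.
If this element is a constant $\alpha$,
then $\alpha$ times each coefficient of $(\prod_iP_i)^h$ lies in $R_0$.
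By Gauss's lemma, these integer coefficients
have greatest common divisor $g^h$.
Hence $g^h\alpha\in R_0$, and $\alpha\in R(X)$.
\end{proof}

For $m\geq2$ and $0<\theta<1$,
let $C(m,\theta)$ be the homogeneous Cantor set $\{1,\dots,m\}^\N$
with $\dist(x,y)=\theta^{|x\wedge y|}$.
It is the lattice set with weights $(1/m,\dots,1/m)$ and ratio $\theta$.

\begin{lemma}\label{split}
If $g=g(p)>1$, then $\Sigma(p,s)\simeq Z\times C(g,\theta)$
for some metric space $Z$ and some $\theta$.
\end{lemma}
\begin{proof}
We may write the letters as pairs $(a,j)$ with $j\in\Z/g\Z$,
so that the ratio $r_a$ of a letter depends only on $a$.
Let $\theta=\min_ar_a$.
For $x=(a_n,j_n)_{n\geq1}$, put $t_n=r_{a_1}\cdots r_{a_n}$ and $t_0=1$.
For $k\geq1$, let $n_k$ be the least $n$ with $t_n\leq\theta^k$.
Since $t_{n_k}>\theta^{k+1}$, the sequence $(n_k)_k$ is strictly increasing.
Let $x^\circ$ be obtained from $x$ by replacing every $j_{n_k}$ with $0$,
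and let $Z\subset\Sigma(p,s)$ be the set of all $x^\circ$.
Then $x\mapsto(x^\circ,(j_{n_k})_k)$ is a bijection onto $Z\times C(g,\theta)$.

Suppose that $x$ and $x'$ first differ at position $n$,
so that their distance is $t_{n-1}$.
Choose $k$ with $\theta^k<t_{n-1}\leq\theta^{k-1}$.
The first coordinates of their images are at distance at most $t_{n-1}$,
and the second coordinates at distance at most $\theta^{k-1}$.
If the first coordinates differ at position $n$, the first bound is attained.
Otherwise $a_n=a'_n$, $n=n_k$ and $j_n\neq j'_n$,
and the second bound is attained.
In either case, the distance of the images
lies between $t_{n-1}$ and $\theta^{-1}t_{n-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The classification theorem}

\begin{theorem}\label{classify}
Let $X$ and $Y$ be finite products of dust-like self-similar sets,
each of which is lattice or coplanar.
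Then the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are Lipschitz equivalent.
\item $\dim X=\dim Y$, and $X$ admits a bi-Lipschitz embedding into $Y$.
\item $s_X=s_Y$, $\ell(X)=\ell(Y)$ and $R(X)=R(Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with a normalization.
Let $\m$ be a non-lattice Moran class occurring in $X$ or $Y$.
By Lemma \ref{coplanar}, the weight vectors of all the factors
of $X$ and $Y$ in this class have a common tensor power $q_\m$, up to order.
It is again coplanar and belongs to $\m$.
By Lemma \ref{merge}, the factors of $X$ in this class, if any,
can be replaced with the single factor $\Sigma(q_\m,s_X(\m))$,
and similarly for $Y$.
This does not change the Lipschitz classes.
Since $g(p^{\otimes k})=g(p)^k$,
it does not change the data in (3) either.
We assume that this has been done for every $\m$.

The implication (1)$\Rightarrow$(2) is clear.

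Assume (2).
Theorem \ref{factors} gives $s_X=s_Y$ and $\ell(X)=\ell(Y)$.
Lemma \ref{blowup} and Proposition \ref{invariants} give $A_X=A_Y$.
Taking constant functions and using Lemma \ref{constants},
we get $R(X)=R(Y)$.

Assume (3).
Then $X=K\times X'$ and $Y=K\times Y'$,
where $K$ is the common product of the non-lattice factors,
and $X'$ and $Y'$ are the products of the lattice factors.
An empty product is understood to be a point.
If $\ell(X)=0$, then $X=K=Y$.
Otherwise, Lemma \ref{split} gives $K\simeq Z\times C$,
where $C$ has one homogeneous factor with $g(q_\m)$ branches
for each class $\m$ in $K$ with $g(q_\m)>1$.
The product sets $C\times X'$ and $C\times Y'$ have only lattice factors
and the same vector $\ell$.
Moreover,
\[
R(C\times X')=R(X)=R(Y)=R(C\times Y').
\]
By Theorem \ref{lattice}, they are Lipschitz equivalent.
Therefore
\[
X\simeq Z\times C\times X'\simeq Z\times C\times Y'\simeq Y.\qedhere
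\]
\end{proof}

If all the factors of $X$ are lattice,
no hypothesis on the factors of $Y$ is needed.
Indeed, each of (1), (2) and (3) then forces them to be lattice,
by Theorem \ref{factors}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Examples}

\begin{corollary}\label{twobranch}
Let $X$ and $Y$ be finite products
of dust-like self-similar sets with two branches.
Then $X\simeq Y$ if and only if both of the following hold.
\begin{enumerate}
\item For every $t\in(0,1/2)$ with $\log t/\log(1-t)\notin\Q$,
the factors with weights $\{t,1-t\}$
have the same total dimension in $X$ as in $Y$.
\item $\ell(X)=\ell(Y)$, and the weights of the remaining factors
generate the same subring of $\R$ for $X$ as for $Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
A non-lattice vector $p=(t,1-t)$ has multiplicatively independent entries.
So it is coplanar and $g(p)=1$.
If two such vectors $p$ and $q$ are Moran equivalent,
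then $p^{\otimes k}$ and $q^{\otimes l}$ agree up to order
by Lemma \ref{coplanar}.
Counting entries gives $k=l$,
and comparing the least entries shows that $p$ and $q$ agree up to order.
Now apply Theorem \ref{classify}.
\end{proof}

In particular, consider an affine Smale horseshoe $K_1\times K_2$
whose two factors are non-lattice and have different sets of weights.
Among such products of two sets with two branches,
its Lipschitz class determines all four contraction ratios,
up to reordering the branches and exchanging the factors.

\begin{corollary}\label{single}
Let $X$ be an arbitrary product set
which is Lipschitz equivalent to a dust-like self-similar set.
Then either all the factors of $X$ are non-lattice and Moran equivalent,
or they are all lattice and $\ell(X)$ has the form $\gamma\otimes t$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{factors} with $Y$ having a single factor.
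\end{proof}

\begin{remark}
For a product of homogeneous Cantor sets $C(m_i,\theta_i)$,
the vector $\ell$ is
$\sum_im_i^{-1}\otimes\lvert\log\theta_i\rvert^{-1}$.
It determines the primes dividing $\prod_im_i$, and hence the ring.
So a complete invariant is the family of numbers
\[
\sum_i\frac{v_\pi(m_i)}{\lvert\log\theta_i\rvert}\qquad(\pi\text{ prime}),
\]
where $v_\pi$ is the $\pi$-adic valuation.
For one factor this is Cooper's theorem in the appendix of \cite{FaMo},
and for two factors it should be compared with \cite{YZ}.
For instance, $C(2,1/3)\times C(2,1/4)$ is Lipschitz equivalent
to a single set $C(2,\theta)$,
although $\log3/\log4$ is irrational.
By Corollary \ref{single}, $C(2,1/3)\times C(3,1/5)$
is not Lipschitz equivalent to any dust-like self-similar set.
Neither is the product of the middle-third Cantor set
and a set with ratios $(1/2,1/3)$.
\end{remark}

\begin{remark}\label{cancel}
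Suppose that all factors are non-lattice and coplanar.
Then $s_X$ alone is a complete invariant,
since the primes dividing $g(p)$ depend only on the Moran class.
As $s_{X\times Y}=s_X+s_Y$, cancellation holds among such products.

It fails for lattice factors.
Let $K$ have ratios $(1/2,1/4)$,
and let $K'$ have ratios $(1/8,1/8,1/8,1/8,1/64)$.
This pair was used by A. G\'asp\'ar \cite{Ga}
to separate Lipschitz equivalence from the existence of Lipschitz surjections.
With $\gamma=(\sqrt5-1)/2$, the weights are
$(\gamma,\gamma^2)$ and $(\gamma^3,\gamma^3,\gamma^3,\gamma^3,\gamma^6)$.
Hence
\[
\ell(K)=\ell(K')=\gamma\otimes\frac1{\log2},\qquad
R(K')=\Z[\sqrt5]\subsetneq\Z[\gamma]=R(K).
\]
So $K\not\simeq K'$, whereas Theorem \ref{classify} gives
$K\times K\simeq K\times K'$.
\end{remark}

\end{document}
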